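# A short proof of the Schauder theorem for nonautonomous Kolmogorov operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lorenzi's optimal Schauder theorem for parabolic equations whose coefficients are unbounded in space and only measurable in time. The solution is built from a telescoping sum of solutions of damped equations, one for each dyadic scale. The maximum principle bounds each term, and a single Bernstein inequality bounds its derivatives. The proof uses no evolution operator, variation-of-constants formula or interpolation theory.

## 1. The theorem

Let $S=[0,T]\times\mathbb R^N$. We study the problem

$$
\partial_tu=Au+g,\qquad u(0,\cdot)=f,\qquad\text{where } Au=\operatorname{tr}(QD^2u)+\langle b,Du\rangle+cu. \tag{1}
$$

The matrix $Q=(q_{ij}(t,x))$ is symmetric, and $\nu(t,x)$ is its least eigenvalue. We write $D^kv$ for the array of all spatial derivatives of order $k$, $|\cdot|$ for the Euclidean norm, and $B_R=\{|x|<R\}$. Hölder norms are taken in $x$, over $\mathbb R^N$ unless a ball is indicated.

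**(H0)** The coefficients are measurable on $S$ and of class $C^3$ in $x$. They and their spatial derivatives up to order three are bounded on bounded subsets of $S$.

There are constants $K\ge1$ and $c_0\in\mathbb R$ such that the following hold for almost every $t$ and all $x$.

**(H1)** $\nu\ge 1/K$ and $c\le c_0$.

**(H2)** $\operatorname{tr}Q+\langle b,x\rangle\le K(1+|x|^2)\nu$ and $\langle Qx,x\rangle\le K(1+|x|^2)^2\nu$.

**(H3)** $|DQ|+|D^3Q|\le K\nu$, and $\sum_{i,j,l,m}D_{lm}q_{ij}\,\xi_{ij}\xi_{lm}\le K\nu|\xi|^2$ for all symmetric matrices $\xi$.

**(H4)** For all unit vectors $\xi$,
$$\langle Db\,\xi,\xi\rangle+K^{-1}\Big(|D^2b|+|D^3b|+\sum_{i=1}^3|D^ic|^2\Big)\le K\nu .$$

For uniqueness we also use a Lyapunov function.

**(L)** There are $\Lambda\ge0$ and a positive $\varphi\in C^2(\mathbb R^N)$, tending to $\infty$ as $|x|\to\infty$, such that $A\varphi\le\Lambda\varphi$ for almost every $t$ and all $x$.

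A *solution* of (1) is a bounded continuous function $u$ on $S$ with $u(0,\cdot)=f$ and the following two properties:

- $Du$ and $D^2u$ are continuous on $(0,T]\times\mathbb R^N$.
- For every $x$, the function $u(\cdot,x)$ is locally absolutely continuous on $(0,T]$, and the equation holds at $(t,x)$ for almost every $t$.

A function that is measurable on $S$ and continuous in $x$ is measurable in $t$ for every $x$. Indeed, Fubini's theorem gives this for almost every $x$, and continuity gives the rest.

**Theorem.** *Assume (H0)–(H4), and fix $\theta\in(0,1)$ and $\omega>c_0$. Let $f\in C_b^{2+\theta}(\mathbb R^N)$, and let $g$ be measurable on $S$ with $\sup_t\|g(t)\|_{C^\theta}<\infty$. Then (1) has a solution $u$ such that $u,Du,D^2u$ are continuous on $S$,*

$$
u(t,x)=f(x)+\int_0^t(Au+g)(s,x)\,ds\qquad\text{for all }(t,x)\in S, \tag{2}
$$

*and*

$$
\sup_{t\in[0,T]} e^{-\omega t}\|u(t)\|_{C^{2+\theta}}\le C\Big(\|f\|_{C^{2+\theta}}+\sup_{t\in[0,T]} e^{-\omega t}\|g(t)\|_{C^\theta}\Big). \tag{3}
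$$

*The constant $C$ depends only on $N$, $\theta$, $K$ and $\omega-c_0$. If the coefficients and $g$ are continuous, then $u\in C^{1,2}(S)$. If (L) holds, then $u$ is the only solution.*

### Relation to Lorenzi's statements

The Theorem contains all three versions of the main result of [10]. These are Theorems 2.7, 3.8 and 3.7 of the arXiv version, for coefficients that are respectively Hölder continuous, continuous and measurable in time.

*Hypotheses.* Each version implies (H0) and assumes Hypotheses 2.1(ii)–(vii) of [10] for almost every $t$. The ellipticity function there is at most our $\nu$. So, for large $K$:

- Items (ii) and (iv) give (H1).
- Item (iii) gives (H2), since $\langle Qx,x\rangle\le|x|^2\operatorname{tr}Q$.
- Item (v) gives (H3).
- Item (vi) says that $\langle Db\,\xi,\xi\rangle\le d|\xi|^2$ and $d+L_1r+L_2\varrho^2\le L_3\nu$, with constants $L_i>0$. Here $r$ bounds the entries of $D^2b,D^3b$, and $\varrho$ bounds those of $Dc,D^2c,D^3c$. This gives (H4).
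- Item (vii) says that $A\varphi-\lambda\varphi$ is bounded above. This gives (L), since $\min\varphi>0$.

*Conclusions.* The weights in (3) can be absorbed into a constant depending on $T$. By (2) and (3), $u$ is Lipschitz on bounded subsets of $S$. The set where $\partial_tu$ exists and equals $Au+g$ is measurable, and its section at every $x$ has full measure in $[0,T]$. Hence its complement is null, and $u$ is a solution in the sense of [10, Definition 3.3]. Conversely, all such solutions and all bounded classical solutions are solutions in our sense, so uniqueness holds in both classes.

## 2. Previous work and what is new

For autonomous operators, Schauder theorems of this kind are due to Da Prato and Lunardi [6] in the Ornstein–Uhlenbeck case. More general coefficients were treated by Lunardi [13], Cerrai [5], and Bertoldi and Lorenzi [3]. Lorenzi [10] proved the nonautonomous theorem, which allows unbounded diffusion and superlinear drift.

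Krylov and Priola [7] need only Hölder continuity in $x$, but they require bounded diffusion and at most linearly growing drift. Palczewski [9] treats unbounded solutions when the associated stochastic equation has coefficients of linear growth. Neither result contains the theorem of [10].

The simplest earlier proof known to me in this generality is that of [10]. Its route is also presented in the survey [11]; see [1] for further derivative estimates. It has four stages.

1. Construct the evolution operator $G(t,s)$ on $C_b(\mathbb R^N)$ by exhausting $\mathbb R^N$ with balls.
2. Prove $\|G(t,s)\|_{C^\alpha\to C^\beta}\le C(t-s)^{-(\beta-\alpha)/2}$ for $0\le\alpha\le\beta\le3$. This uses a family of time-weighted Bernstein functions and then interpolation.
3. Apply Lunardi's interpolation method [12] to the variation-of-constants formula, and identify the resulting interpolation space with $C^{2+\theta}_b$.
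4. Reach measurable coefficients by a second approximation, and obtain uniqueness from the Nazarov–Ural'tseva maximum principle.

**The new step.** Split the data into dyadic pieces $f_j,g_j$. Then solve, from fine scales to coarse ones,

$$(\partial_t-A+\lambda_j)u_j=g_j+\lambda_{j+1}u_{j+1},\qquad u_j(0)=f_j,\qquad \lambda_j=\kappa(4^j-1).$$

The artificial damping terms cancel when the equations are added. In each single equation, the damping gains a factor $4^{-j}$ by the maximum principle alone. This factor is the gain of two derivatives.

This splitting and one Bernstein inequality, with a time-independent weight, replace stages 1–3. There is only one passage to the limit, and it treats all three kinds of time dependence together. Uniqueness follows from an elementary first-contact argument.

The statement also improves slightly. The third derivatives of the coefficients need not be Hölder continuous, and (H2) is weaker than the growth conditions in [10]. The constant in (3) does not depend on $T$.

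**Borrowed ideas.** Lemma 2 uses Bernstein's method [2], with powers of a cutoff as in [3, 10]. The observation that averaging preserves the hypotheses comes from [10]. The splitting of the data is the usual Littlewood–Paley decomposition, and the telescoping is an iterated resolvent identity. For bounded coefficients, proofs of Schauder estimates by the maximum principle go back to Brandt [4]. Wang [14] also sums derivative estimates over dyadic scales, using Dirichlet problems on shrinking domains.

**The one PDE result we quote.** Let $C_b^\infty$ denote the smooth functions that are bounded together with all their derivatives. Call $A$ *regular* if its coefficients lie in $C_b^\infty(S)$ and $\inf_S\nu>0$.

> **Classical solvability** [8, Chapter IV, Theorem 5.1]. If $A$ is regular, $f\in C_b^\infty(\mathbb R^N)$ and $g\in C_b^\infty(S)$, then (1) has a solution in $C_b^\infty(S)$.

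We use only this existence statement, and none of the estimates that accompany it.

## 3. The maximum principle

**Lemma 1.** *Suppose that the coefficients are locally bounded and that (L) holds. Suppose also that $Q\ge0$ and $c\le-\mu<0$ for almost every $t$ and all $x$. Then every solution of (1) with bounded $g$ satisfies*
$$\|u\|_\infty\le\|f\|_\infty+\mu^{-1}\|g\|_\infty .$$

*Proof.* Let $H$ be the right-hand side. For $\varepsilon>0$ put $z=u-H-\varepsilon e^{(\Lambda+1)t}\varphi$. For every $x$ and almost every $t$,
$$\partial_tz-Az\le g+cH-\varepsilon\varphi\le-\varepsilon\varphi .$$

The function $z$ is negative at $t=0$, and negative for large $|x|$ uniformly in $t$. If it is not negative everywhere, there is a first time $t_0>0$ at which it vanishes at some point $x_0$. At $(t_0,x_0)$ we have $z=0$, $Dz=0$ and $D^2z\le0$.

These three quantities are continuous, and the coefficients are bounded on $[0,T]\times\{x_0\}$. Hence $(Az)(t,x_0)\le o(1)$ as $t\uparrow t_0$ outside a null set. So $\partial_tz(t,x_0)<0$ for almost every $t<t_0$ close to $t_0$. This contradicts $z(t,x_0)<0=z(t_0,x_0)$.

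Thus $z<0$. Let $\varepsilon\to0$, and repeat the argument for $-u$. ∎

Every regular operator satisfies (L) with $\varphi=1+|x|^2$.

## 4. A Bernstein inequality

In Sections 4 and 5 we fix $R\ge1$ and assume:

**(∗)** $A$ is regular, $c\le-1/K$ on $S$, and (H1)–(H4) hold at every point of $[0,T]\times B_R$.

Put $\eta(x)=(1-|x|^2/R^2)_+$. For $0<h\le1$ define the norm
$$E_h(v)=\sup_S\Big(v^2+\sum_{k=1}^3(h\eta)^{2k}|D^kv|^2\Big)^{1/2}.$$
We use the same notation for functions of $x$ alone. Clearly

$$
E_{\delta h}(v)\le E_h(v)\le\delta^{-3}E_{\delta h}(v)\qquad(0<\delta\le1). \tag{4}
$$

**Lemma 2.** *There is $C_*=C_*(N,K)$ such that, for all $v\in C_b^\infty(S)$, $\lambda\ge0$ and $0<h\le1$,*
$$E_h(v)\le C_*\big(\|v\|_\infty+E_h(v(0))+h^2E_h(F)\big),\qquad\text{where }F=(\partial_t-A+\lambda)v .$$

*Proof.* Replacing $c$ by $c-\lambda$ preserves (∗), so we may take $\lambda=0$. By (4), it suffices to treat $h\le h_0(N,K)$. In this proof $C$ depends only on $N$ and $K$, and all computations take place in $[0,T]\times B_R$.

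Let $L=\partial_t-\operatorname{tr}(QD^2)-\langle b,D\rangle$, so that $Lv=cv+F$. The product rule is
$$L(yz)=yLz+zLy-2\langle QDy,Dz\rangle .$$
For $\alpha\in\{1,\dots,N\}^k$ write $v_\alpha=D_{\alpha_1}\cdots D_{\alpha_k}v$. Set
$$p_k=|D^kv|,\qquad \Gamma_k=\sum_\alpha\langle QDv_\alpha,Dv_\alpha\rangle\ge\nu p_{k+1}^2,$$
$$\sigma=\nu+K^{-1}\Big(|D^2b|+|D^3b|+\sum_{i=1}^3|D^ic|^2\Big).$$
By (H4) and $K\sigma\ge1$, we have, for $i=1,2,3$,

$$
\langle Db\,\xi,\xi\rangle\le(C\nu-\sigma)|\xi|^2,\qquad |D^2b|+|D^3b|\le K\sigma,\qquad |D^ic|\le\sqrt{K\sigma}\le K\sigma . \tag{5}
$$

*Step 1: differentiate the equation.* Let $1\le k\le3$. The product rule gives
$$\tfrac12Lp_k^2+\Gamma_k=\sum_\alpha v_\alpha Lv_\alpha .$$
By Leibniz's rule, $Lv_\alpha$ equals $cv_\alpha+F_\alpha$ plus the terms in which a coefficient is differentiated. By (H3) and (5), those terms contribute to the sum as follows. The index $\beta$ runs over the remaining derivatives.

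| Coefficient | Contribution |
|---|---|
| $DQ$ | at most $C\nu p_kp_{k+1}$ |
| $D^2Q$ | $\binom k2\sum_\beta\sum_{i,j,l,m} D_{lm}q_{ij}\,v_{ij\beta}v_{lm\beta}\le C\nu p_k^2$ |
| $Db$ | $k\sum_\beta\langle Db\,Dv_\beta,Dv_\beta\rangle\le(C\nu-\sigma)p_k^2$ |
| $D^3Q$, $D^2b$, $D^3b$, and $D^ic$ with $0<i<k$ | at most $C\sigma p_k\sum_{0<i<k}p_i$ |
| $D^kc$ | at most $C\sqrt\sigma\,p_kp_0$ |

By Young's inequality, the first row is at most $\frac14\Gamma_k+C\nu p_k^2$. The last two rows together are at most $\frac12\sigma p_k^2+C\sigma\sum_{0<i<k}p_i^2+Cp_0^2$. Since $c\le0$, we obtain

$$
Lp_k^2+\tfrac32\Gamma_k+\sigma p_k^2\le C\Big(\nu p_k^2+\sigma\sum_{0<i<k}p_i^2+p_0^2\Big)+2p_k|D^kF|. \tag{6}
$$

*Step 2: insert the weight.* By (H2) and $1+|x|^2\le2R^2$,
$$L\eta=\frac{2(\operatorname{tr}Q+\langle b,x\rangle)}{R^2}\le4K\nu,\qquad \langle QD\eta,D\eta\rangle=\frac{4\langle Qx,x\rangle}{R^4}\le16K\nu .$$
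Put $\zeta=h\eta$, so that $0<\zeta\le h$. Define
$$w_k=\zeta^{2k}p_k^2\quad(0\le k\le3),\qquad e_k=\nu\zeta^{2k-2}p_k^2\quad(1\le k\le4).$$
For $1\le k\le3$, the chain rule and the Cauchy–Schwarz inequality give
$$p_k^2\,L\zeta^{2k}\le2k\zeta^{2k-1}p_k^2\,L\zeta\le Ch^2e_k,$$
$$2\big|\langle QD\zeta^{2k},Dp_k^2\rangle\big|\le Ch\,\zeta^{2k-1}p_k\sqrt{\nu\Gamma_k}\le\tfrac12\zeta^{2k}\Gamma_k+Ch^2e_k .$$
Multiply (6) by $\zeta^{2k}$. Using the product rule, these two bounds and $\zeta^{2k}\Gamma_k\ge e_{k+1}$, we get

$$
Lw_k+e_{k+1}+\sigma w_k\le Ch^2\Big(e_k+\sigma\sum_{0<i<k}w_i+w_0\Big)+2\zeta^{2k}p_k|D^kF|. \tag{7}
$$

For $k=0$, the equation itself gives $Lw_0+e_1\le2p_0|F|$.

*Step 3: add.* Let $W=w_0+w_1+w_2+w_3$. Choose $h_0\le1$ so that $3Ch_0^2\le\frac12$, with $C$ as in (7). Add the four inequalities. The terms $e_k$ and $\sigma w_i$ on the right are absorbed on the left, which leaves
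$$LW+\tfrac12(e_1+e_2+e_3)\le v^2+2E_h(F)\sqrt W .$$
Since $e_k\ge w_k/(Kh^2)$, it follows that

$$
LW+\frac{W-v^2}{2Kh^2}\le v^2+2E_h(F)\sqrt W . \tag{8}
$$

Extend $W$ by $v^2$ for $|x|\ge R$. Then $W$ is continuous on $S$ and $\sup_SW=E_h(v)^2$. If $E_h(v)\le\max\{\|v\|_\infty,E_h(v(0))\}$, we are done. Otherwise $W$ attains its maximum at a point of $(0,T]\times B_R$, where $LW\ge0$. At that point (8) gives
$$E_h(v)^2\le(1+2K)\|v\|_\infty^2+4Kh^2E_h(F)\,E_h(v).$$
Divide by $E_h(v)$ and use $\|v\|_\infty\le E_h(v)$. ∎

## 5. The splitting into damped problems

Fix $\rho\in C_c^\infty(\mathbb R^N)$ with integral one and with vanishing moments of orders one and two. For example, take $\rho=\frac43\phi-\frac13\,2^{-N}\phi(\cdot/2)$, where $\phi\in C_c^\infty$ is even and has integral one. Put $\rho_j=2^{jN}\rho(2^j\cdot)$. Convolution with $\rho_j$ is always in $x$.

**Proposition 3.** *Assume (∗). Let $f\in C_b^{2+\theta}(\mathbb R^N)$ and $g\in C_b^\infty(S)$, and put*
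$$M=\|f\|_{C^{2+\theta}}+\sup_t\|g(t)\|_{C^\theta}.$$
*For every integer $n\ge0$ there is $U\in C_b^\infty(S)$ such that*
$$(\partial_t-A)U=\rho_n*g,\qquad U(0)=\rho_n*f,\qquad \sup_t\|U(t)\|_{C^{2+\theta}(B_{R/2})}\le CM .$$
*The constant $C$ depends only on $N$, $K$ and $\theta$.*

*Proof. Step 1: split the data.* Put $f_0=\rho_0*f$ and $f_j=(\rho_j-\rho_{j-1})*f$ for $j\ge1$. Define $g_j$ in the same way. We claim that

$$
E_{2^{-j}}(f_j)\le CM2^{-j(2+\theta)},\qquad E_{2^{-j}}(g_j)\le CM2^{-j\theta}. \tag{9}
$$

This is clear for $j=0$. For $j\ge1$, let $\psi=\rho-2^{-N}\rho(\cdot/2)$. Then
$$2^{-jk}D^kf_j(x)=\int D^k\psi(y)\,f(x-2^{-j}y)\,dy\qquad(0\le k\le3).$$
The function $\psi$ is orthogonal to all polynomials of degree at most two, and hence so is $D^k\psi$. We may therefore subtract from $f$ its second-order Taylor polynomial at $x$, which gives the first bound. For the second, subtract $g(t,x)$.

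*Step 2: solve from fine to coarse.* Set
$$\kappa=\min\Big\{\frac1K,\frac1{32C_*}\Big\},\qquad\lambda_j=\kappa(4^j-1),\qquad u_{n+1}=0 .$$
For $j=n,n-1,\dots,0$, classical solvability gives $u_j\in C_b^\infty(S)$ with

$$
(\partial_t-A+\lambda_j)u_j=g_j+\lambda_{j+1}u_{j+1},\qquad u_j(0)=f_j . \tag{10}
$$

Add these equations. Since $\lambda_0=0$ and $u_{n+1}=0$, all the terms $\lambda_ju_j$ cancel. So $U=u_0+\dots+u_n$ solves the required problem.

*Step 3: bound $u_j$.* We have $c-\lambda_j\le-\kappa4^j$ and $\lambda_{j+1}\le\kappa4^{j+1}$. Lemma 1, applied to (10), gives
$$4^j\|u_j\|_\infty\le4^j\|f_j\|_\infty+\kappa^{-1}\|g_j\|_\infty+4^{j+1}\|u_{j+1}\|_\infty .$$
By (9), the first two terms on the right are at most $CM2^{-j\theta}$. Iterating and summing the geometric series, we get

$$
\|u_j\|_\infty\le CM2^{-j(2+\theta)}. \tag{11}
$$

*Step 4: bound the derivatives of $u_j$.* Let $a_j=E_{2^{-j}}(u_j)$. By (4), $E_{2^{-j}}(u_{j+1})\le8a_{j+1}$. Apply Lemma 2 to (10) with $h=2^{-j}$, and use (9) and (11):
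$$a_j\le CM2^{-j(2+\theta)}+C_*\,4^{-j}\lambda_{j+1}\cdot8a_{j+1}\le CM2^{-j(2+\theta)}+a_{j+1}.$$
The last inequality holds because $32C_*\kappa\le1$. Since $a_{n+1}=0$, another geometric series gives $a_j\le CM2^{-j(2+\theta)}$. As $\eta\ge3/4$ on $B_{R/2}$, we conclude that

$$
|D^ku_j|\le CM\,2^{j(k-2-\theta)}\quad\text{on }[0,T]\times B_{R/2},\qquad 0\le k\le3 . \tag{12}
$$

*Step 5: sum.* For $k\le2$, summing (12) over $j$ gives $|D^kU|\le CM$ on $[0,T]\times B_{R/2}$. Let $x,y\in B_{R/2}$ and $r=|x-y|>0$. Use (12) with $k=3$ when $2^{-j}>r$, and with $k=2$ otherwise:
$$|D^2U(t,x)-D^2U(t,y)|\le CM\Big(r\sum_{2^{-j}>r}2^{j(1-\theta)}+\sum_{2^{-j}\le r}2^{-j\theta}\Big)\le CMr^\theta .$$
This completes the proof. ∎

## 6. Proof of the Theorem

Replace $u,g,c$ by $e^{-\omega t}u,\ e^{-\omega t}g,\ c-\omega$, and increase $K$ so that $1/K\le\omega-c_0$. This preserves the hypotheses, with a new $\Lambda$ in (L). So we may assume that $\omega=0$ and $c\le-1/K$. Let $M=\|f\|_{C^{2+\theta}}+\sup_t\|g(t)\|_{C^\theta}$.

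**Uniqueness.** Apply Lemma 1 to the difference of two solutions.

**Approximation.** Extend $g$ and the coefficients periodically in time from $[0,T)$. A superscript $\varepsilon\in(0,1]$ denotes convolution in $(t,x)$ with a standard nonnegative product mollifier supported in $\{|t|\le\varepsilon,\ |x|\le\varepsilon\}$. Let $A^\varepsilon$ be the operator with coefficients $Q^\varepsilon,b^\varepsilon,c^\varepsilon$.

We have $c^\varepsilon\le-1/K$, $\nu^\varepsilon\ge1/K$ and $Q^\varepsilon\ge\nu^\varepsilon I$. The left-hand sides in (H3) and (H4) are convex functions of the derivatives of the coefficients. By Jensen's inequality, $A^\varepsilon$ therefore satisfies (H1), (H3) and (H4) with the same $K$.

In (H2) the variable $x$ also appears explicitly. The coefficients are bounded on $[0,T]\times B_{n+1}$, so for $|x|<n$ averaging produces an additive error of at most $C_n\varepsilon$. Choose $0<\varepsilon_n\le1/n$ with $C_n\varepsilon_n\le1$. Since $1\le K\nu^{\varepsilon_n}$, the operator $A^{\varepsilon_n}$ satisfies (H2) on $[0,T]\times B_n$ with constant $2K$.

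Take $\chi_n\in C_c^\infty(\mathbb R^N)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $B_n$. Then
$$A_n=\chi_nA^{\varepsilon_n}+(1-\chi_n)(\Delta-1)$$
satisfies (∗) with $R=n$ and constant $2K$. Also $g^{\varepsilon_n}\in C_b^\infty(S)$, and mollification does not increase $\sup_t\|g(t)\|_{C^\theta}$. Proposition 3 gives $U_n\in C_b^\infty(S)$ with

$$
U_n(t,x)=(\rho_n*f)(x)+\int_0^t\big(A_nU_n+\rho_n*g^{\varepsilon_n}\big)(s,x)\,ds, \tag{13}
$$

$$
\sup_t\|U_n(t)\|_{C^{2+\theta}(B_{n/2})}\le CM . \tag{14}
$$

**Compactness.** Fix a closed ball $B$. For large $n$, (14) places all the functions $U_n(t)$ in one compact subset of $C^2(B)$. On that set the metrics of $C(B)$ and $C^2(B)$ are uniformly equivalent. By (13), (14) and (H0), the maps $t\mapsto U_n(t)$ are uniformly Lipschitz into $C(B)$. They are therefore equicontinuous into $C^2(B)$.

By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence converges in $C([0,T];C^2(B))$ for every $B$. Call the limit $u$. Then $u,Du,D^2u$ are continuous on $S$, and (14) gives (3).

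**The equation.** Fix $x$, and let $a$ be $g$ or one of the coefficients. The function $a(t,\cdot)$ is continuous at $x$ uniformly in $t$. So $a^\varepsilon(\cdot,x)$ differs by a uniform $o(1)$ from the mollification of $a(\cdot,x)$ in time alone. Hence $a^\varepsilon(\cdot,x)\to a(\cdot,x)$ in $L^1(0,T)$. Moreover,
$$\|\rho_n*f-f\|_\infty+\|\rho_n*g^{\varepsilon_n}-g^{\varepsilon_n}\|_\infty\le CM2^{-n\theta}.$$
We can therefore pass to the limit in (13) and obtain (2). In particular, $u$ is a solution.

If the coefficients and $g$ are continuous, the integrand in (2) is continuous, and so $u\in C^{1,2}(S)$. ∎
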